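\documentclass[12pt, a4paper]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newcommand{\eps}{{\varepsilon}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Convexity of the exercise boundary for finite expiry Russian and lookback options}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the shape of the optimal boundary when a Brownian motion with drift is stopped before a finite expiry date and the payoff is a discounted, non-decreasing function $F$ of its running maximum. It is optimal to stop once the distance to the maximum reaches a critical level. We prove that this level is concave in time, for every drift, volatility and discount rate, if and only if $F$ is log-concave. Apart from trivial cases the concavity is strict. It follows that the critical stock prices of the Russian option and of the American fixed strike lookback call are strictly convex in time, whatever the dividend yield, and that the optimal barrier in the Brownian dividend problem with finite horizon is strictly concave. The proof combines a backwards induction over a random time grid with a count of the intersections between the value function and a family of travelling waves.
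\end{abstract}

\noindent
{\footnotesize Keywords: optimal stopping, running maximum, Russian option, lookback option, dividend problem, free boundary}

\section{Introduction}

Let $B$ be a standard Brownian motion on a probability space $(\Omega,\mathcal{F},\mathbb{P})$, and write $\mathcal{T}_t$ for the set of stopping times of its completed filtration with values in $[0,t]$. Given $\mu \in \mathbb{R}$, $\sigma>0$ and $x \leq m$ we put
\[ X_s = x+\mu s+\sigma B_s, \qquad M_s = m \vee \sup_{0 \leq s' \leq s} X_{s'}, \]
and we indicate the starting point by writing $\E_{x,m}$. Throughout, $F:\mathbb{R} \to [0,\infty)$ is continuous, non-decreasing and of at most exponential growth, and $q>0$. Our subject is the optimal stopping problem
\begin{equation}\label{def_v}
v(t,x,m) = \sup_{\tau \in \mathcal{T}_t} \E_{x,m} \left[ e^{-q\tau} F(M_\tau) \right],
\end{equation}
in which $t$ is the time left until expiry. Define the \emph{critical drawdown} by
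\begin{equation}\label{def_b}
b(t,m) := \sup \{ d \geq 0 \, | \, v(t,m-d,m)>F(m) \}, \qquad \sup \emptyset :=0.
\end{equation}
By the general theory (cf. \cite{PS06}) the supremum in (\ref{def_v}) is attained at
\begin{equation}\label{def_tau}
\tau^* = \inf \{ s \geq 0 \, | \, M_s-X_s \geq b(t-s,M_s) \}.
\end{equation}

Several classic problems have this form. The choice $F(m)=e^m$ gives the Russian option of Shepp and Shiryaev \cite{SS93}, and $F(m)=(e^m-K)^+$ gives the American lookback call with fixed strike. De Angelis and Ekstr\"om \cite{DE17} showed that for a suitable exponential $F$ the function $b$ is also the optimal barrier in the Brownian dividend problem with finite horizon, a problem studied before by Grandits \cite{Grandits13}.

Without an expiry date these problems reduce to ordinary differential equations, see \cite{SS93,Peskir98,Pedersen00,GS01}. With one, no formula for $b$ is available. For the Russian option the basic references are Duistermaat et al \cite{DKS05}, Ekstr\"om \cite{Ekstrom04a} and Peskir \cite{Peskir05}. Between them they show that the boundary is monotone and continuous, characterise it by an integral equation and find its behaviour near expiry. For the fixed strike option, whose boundary is a surface, see Dai and Kwok \cite{DK05} and Kitapbayev \cite{Kitapbayev14}.

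The next question about the shape of a monotone boundary is whether it is convex. For the American put on a stock without dividends this was answered affirmatively by Ekstr\"om \cite{Ekstrom04b} and by Chen et al \cite{CCJZ08}, building on work of Friedman and Jensen \cite{FJ77} on the Stefan problem. The property is not automatic: it fails for the put if the dividend yield slightly exceeds the interest rate, cf. \cite{CCC13}. For problem (\ref{def_v}) the question has to our knowledge remained open, even for the Russian option and the dividend barrier.

We give a complete answer in Theorem \ref{thm_main}. The function $b(\cdot,m)$ is concave for all values of the parameters precisely when $F$ is log-concave, and in that case it is strictly concave whenever $0<F(m)<\sup F$. No smoothness of $F$ is assumed and no relation between $\mu$, $\sigma$ and $q$ is needed. In particular the problem without expiry date may have infinite value.

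The paper has the following structure. Section \ref{sec_method} sets up the tools and explains why the maximum makes the problem different from the put. Section \ref{sec_main} contains the main result and its proof. In Section \ref{sec_ex} we apply it to options and to dividends, and in Section \ref{sec_scale} we show that concavity can be lost if the Russian boundary is expressed as a ratio of prices. A routine approximation argument is deferred to Appendix \ref{sec_app}.

\section{The method and comparison with the American put}\label{sec_method}

We use the following standard facts, cf. \cite{PS06}. The function $v$ is finite, continuous and non-decreasing in each of its arguments, and $v(0,x,m)=F(m)$. The process $e^{-qs}v(t-s,X_s,M_s)$, $0 \leq s \leq t$, is a supermartingale, and it is a martingale if stopped at $\tau^*$.

Fix $m$ with $F(m)>0$, abbreviate $b(t)=b(t,m)$ and put
\begin{equation}\label{def_u}
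u(t,x) := \frac{v(t,m+x,m)}{F(m)} \qquad \text{for $t \geq 0$, $x \leq 0$.}
\end{equation}
Then $b$ is non-decreasing, $u \geq 1$, and $u(t,x)>1$ if and only if $x>-b(t)$. On the open set where $t>0$ and $-b(t)<x<0$, the function $u$ is a classical solution of
\begin{equation}\label{pde}
\partial_t u = \tfrac12 \sigma^2 \partial_x^2 u+\mu \partial_x u-qu.
\end{equation}

We compare $u$ with solutions whose free boundary is a straight line. For $c \geq 0$ let $\gamma_1>0>-\gamma_2$ be the roots of $\frac12 \sigma^2 \gamma^2+(\mu-c)\gamma-q=0$ and define
\begin{equation}\label{def_U}
U_c(\xi) := \begin{cases} 1 & \text{if $\xi \leq 0$,} \\[1mm]
\dfrac{\gamma_2 e^{\gamma_1 \xi}+\gamma_1 e^{-\gamma_2 \xi}}{\gamma_1+\gamma_2} & \text{if $\xi>0$.} \end{cases}
\end{equation}
This is a $C^1$ function. On $[0,\infty)$ it is a positive combination of two exponentials, so $U_c'/U_c$ increases strictly there, from $0$ to $\gamma_1$. We write $U_c^{-1}:[1,\infty) \to [0,\infty)$ for the inverse. A \emph{wave} is a function
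\[ W(t,x)=U_c(x+a+ct), \qquad a \in \mathbb{R}, \ c \geq 0. \]
It solves (\ref{pde}) where $W>1$. By It\^o's formula $e^{-qs}W(t-s,X_s-m)$ is a supermartingale, and a martingale until $W$ first takes the value $1$.

A first use of waves is the bound
\begin{equation}\label{upper}
b(t) \leq d+U_c^{-1}(u(t,-d))+ct \qquad \text{for all $c,d,t \geq 0$.}
\end{equation}
To see this take $a=d+U_c^{-1}(u(t,-d))$, so that $W(s,-d) \geq u(t,-d) \geq u(s,-d)$ for $s \leq t$. Start $X$ at $m+x$ with $x \leq -d$, and let $\rho$ be the minimum of $\tau^*$ and the hitting time of $m-d$. Since $u \leq W$ at the point $(t-\rho,X_\rho-m)$,
\[ u(t,x) = \E \left[ e^{-q\rho} u(t-\rho,X_\rho-m) \right] \leq \E \left[ e^{-q\rho} W(t-\rho,X_\rho-m) \right] \leq W(t,x). \]
For $x=-a-ct$ the right hand side equals $1$, which proves (\ref{upper}). In particular $b$ is finite and $b(0+)=b(0)=0$.

Now suppose that $b$ is not concave. Then some line runs first below $b$, then above it and then below it again. The difference between $u$ and the corresponding wave takes the signs $+,-,+$ near these three places, and by the maximum principle each sign can be traced back to the line $t=0$ or to the line $x=0$. This way of counting intersections with explicit solutions goes back to Sturm and to Kolmogorov et al \cite{KPP37}. Its use for proving concavity is developed systematically in Galaktionov \cite{Gal04}.

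For the American put, the sign patterns which enter an argument of this type can be read off from the payoff at expiry. In our problem the line $x=0$ is an additional source of sign changes. The values of $u$ on it are unknown, since they depend on the solution at all higher levels of the maximum. What we shall prove is that $\partial_x u/u$ is non-increasing along this line. For a wave the same quantity is non-decreasing, and this rules out the pattern $+,-,+$.

For exponential $F$ the required monotonicity follows from scaling. For general log-concave $F$ we obtain it by induction in a discretised problem. As in Kleinert and van Schaik \cite{KvS15}, who adapt the randomisation of Carr \cite{Carr98}, we allow stopping only at the points of a random grid and let the problem expire after a fixed number of such points. Our grid consists of passage times, as in Kifer \cite{Kifer06}, so that the position and the maximum both move on a lattice.

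\section{Main result \& proof}\label{sec_main}

We call $F$ log-concave if $\log F$ is concave on the interval $\{F>0\}$.

\begin{theorem}\label{thm_main} Let $v$ and $b$ be defined by (\ref{def_v}) and (\ref{def_b}).
\begin{itemize}
\item[(i)] If $F$ is log-concave, $m<m'$ and $F(m)>0$, then the ratio $v(t,m',m')/v(t,m,m)$ is non-increasing in $t$.
\item[(ii)] If $F$ is log-concave and $0<F(m)<\sup F$, then $b(\cdot,m)$ is continuous, strictly increasing and strictly concave on $[0,\infty)$.
\item[(iii)] Conversely, suppose that for $\mu=1$, all $\sigma,q>0$ and all $m$ with $F(m)>0$ the function $b(\cdot,m)$ is concave. Then $F$ is log-concave.
\end{itemize}
\end{theorem}

The cases left out of (ii) are trivial. If $F(m)=\sup F$ then $b(\cdot,m)=0$, and if $F(m)=0<\sup F$ then $b(t,m)=\infty$ for all $t>0$.

\begin{proof} Ad (i). For $L>0$ the function $F \wedge L$ is again log-concave, and its value function increases to $v$ as $L \to \infty$. Hence we may assume that $F$ is bounded.

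\emph{Step 1: the grid.} For $N \in \mathbb{N}$ put $h=(m'-m)/N$, and for $j \geq 0$ put $F_j=F(m+jh)$ and $\rho_j=F_{j+1}/F_j$. By log-concavity and continuity of $F$, for $N$ large enough we have
\[ 2 \geq \rho_0 \geq \rho_1 \geq \ldots \geq 1. \]
Take a sequence of fair coins independent of $B$ and let $T_0=0$. If the $(k+1)$-th coin shows tails put $T_{k+1}=T_k$. Otherwise let $T_{k+1}$ be the first time after $T_k$ at which $|X_s-X_{T_k}|=h$.

For integers $j \geq 0$ and $i \leq j$ start $X$ at $m+ih$, let $M^h_k$ be the largest of $m+jh,X_{T_0},\ldots,X_{T_k}$, and define
\begin{equation}\label{def_V}
V_n(i,j) := \sup_{\nu \leq n} \E \left[ e^{-qT_\nu} F(M^h_\nu) \right].
\end{equation}
Here $\nu$ runs over the stopping times of the filtration generated, at index $k$, by the first $k$ coins and the path of $X$ up to $T_k$. In Appendix \ref{sec_app} we check that for $n=\lceil 2\sigma^2t/h^2 \rceil$
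\begin{equation}\label{conv}
V_n(0,0) \longrightarrow v(t,m,m), \quad V_n(N,N) \longrightarrow v(t,m',m') \quad \text{as $N \to \infty$.}
\end{equation}

We use the convention $V_n(j+1,j):=V_n(j+1,j+1)$. Let $\eta$ be the first time at which $|X_s-X_0|=h$ and put $p_\pm=\frac12 \E[e^{-q\eta} \mathbf{1}_{\{X_\eta-X_0=\pm h\}}]$, so that $p_\pm>0$ and $p_++p_- \leq 1/2$. Dynamic programming gives, for $i \leq j$,
\begin{equation}\label{rec}
V_0(i,j)=F_j, \qquad V_{n+1}(i,j)=\max \{ F_j, C_n(i,j) \},
\end{equation}
where
\[ C_n(i,j) := p_+V_n(i+1,j)+\tfrac12 V_n(i,j)+p_-V_n(i-1,j). \]
It is clear from (\ref{def_V}) that $V_n(i,j)$ is non-decreasing in $n$, $i$ and $j$.

\emph{Step 2: raising the maximum only.} We claim that for $i \leq j+1$
\begin{equation}\label{claimA}
A_n(i,j) := \frac{V_n(i,j+1)}{V_n(i,j)} \geq 1 \quad \text{is non-increasing in $n$.}
\end{equation}
Fix $j$ and let $D_n(i)=V_n(i,j+1)-V_n(i,j)$. Then $D_n(j+1)=0$, and (\ref{def_V}) shows that $0 \leq D_n(i) \leq F_{j+1}-F_j$. For $i \leq j$, distinguishing whether or not $C_n(i,j) \leq F_j$, we get from (\ref{rec})
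\[ D_{n+1}(i) = \max \left\{ p_+D_n(i+1)+\tfrac12 D_n(i)+p_-D_n(i-1), \ F_{j+1}-V_{n+1}(i,j) \right\}. \]
Since $D_0(i)=F_{j+1}-F_j$ for $i \leq j$ we have $D_1 \leq D_0$, and then $D_{n+1} \leq D_n$ for all $n$ by induction. As $A_n(i,j)=1+D_n(i)/V_n(i,j)$, this proves (\ref{claimA}).

\emph{Step 3: raising the position and the maximum together.} Define
\[ R_n(i,j) := \frac{V_n(i+1,j+1)}{V_n(i,j)} \quad (i \leq j+1), \qquad Q_n(i,j) := \frac{C_n(i+1,j+1)}{C_n(i,j)} \quad (i \leq j). \]
Our convention gives $R_n(j+1,j)=R_n(j+1,j+1)$. Furthermore $Q_n(i,j)$ is the average of $R_n(i-1,j)$, $R_n(i,j)$ and $R_n(i+1,j)$ with weights proportional to
\begin{equation}\label{weights}
p_-V_n(i-1,j), \qquad \tfrac12 V_n(i,j), \qquad p_+V_n(i+1,j).
\end{equation}
If $Q_n(i,j) \leq \rho_j$, then the same case distinction as in Step 2 yields
\begin{equation}\label{recR}
R_{n+1}(i,j) = \max \left\{ Q_n(i,j), \frac{F_{j+1}}{V_{n+1}(i,j)} \right\} \qquad \text{for $i \leq j$.}
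\end{equation}
We have $R_0(i,j)=\rho_j$ for $i \leq j$, and $\rho_{j+1} \leq \rho_j$. So by induction $1 \leq R_n(i,j) \leq \rho_j$ for all $n$ and all $i \leq j+1$, and (\ref{recR}) always holds.

We now prove by induction over $n$, for all $j$ simultaneously, that
\begin{itemize}
\item[$(a_n)$] $R_n(i,j)$ is non-increasing in $i \leq j+1$;
\item[$(b_n)$] $R_{n+1}(i,j) \leq R_n(i,j)$ for $i \leq j+1$.
\end{itemize}
Note that $(b_n)$ only needs to be checked for $i \leq j$, because the point $(j+1,j)$ is identified with $(j+1,j+1)$. For $n=0$ both statements follow from the previous paragraph. Suppose that they hold for $n$.

Ad $(a_{n+1})$: let $i \leq j-1$ and divide the weights (\ref{weights}) belonging to $Q_n(i+1,j)$ by those belonging to $Q_n(i,j)$. At the sites $i-1,i,i+1,i+2$ the quotients are
\[ 0, \qquad 2p_-, \qquad \frac{1}{2p_+}, \qquad \infty, \]
which is an increasing sequence. After normalisation the former weights therefore dominate the latter stochastically, and $(a_n)$ gives $Q_n(i+1,j) \leq Q_n(i,j)$. By (\ref{recR}) also $R_{n+1}(i+1,j) \leq R_{n+1}(i,j)$. For $i=j$ we use (\ref{recR}), $(a_n)$ and $(b_n)$ in turn:
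\[ R_{n+1}(j,j) \geq Q_n(j,j) \geq R_n(j+1,j) \geq R_{n+1}(j+1,j). \]

Ad $(b_{n+1})$: fix $i \leq j$ and put $\theta=Q_n(i,j) \leq 2$. By (\ref{recR}) it is enough to show that $Q_{n+1}(i,j) \leq \theta$. Suppressing the argument $j$ in $A$ and $R$, we have for every $k$ the identity
\begin{multline}\label{Theta}
\frac{C_k(i+1,j+1)-\theta C_k(i,j)}{V_k(i,j)} = p_+ \frac{R_k(i)}{A_k(i+1)} \bigl( R_k(i+1)-\theta \bigr) \\
+\frac12 \bigl( R_k(i)-\theta \bigr)+p_- A_k(i) \left( 1-\frac{\theta}{R_k(i-1)} \right).
\end{multline}
This expression vanishes for $k=n$. When $k$ changes from $n$ to $n+1$, none of the five quantities $A_k(i)$, $A_k(i+1)$, $R_k(i)$, $R_k(i \pm 1)$ increases, by (\ref{claimA}) and $(b_n)$. We change them in the following order.

First we change $A(i)$ and $A(i+1)$. By $(a_n)$ we have $R_n(i+1) \leq \theta \leq R_n(i-1)$, so the first term on the right is non-positive, the third is non-negative, and neither increases. Next we change $R(i)$. Its coefficient is
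\[ \frac12+p_+ \frac{R_n(i+1)-\theta}{A_{n+1}(i+1)} \geq \frac12-p_+ \geq 0, \]
so again the expression does not increase. Finally we change $R(i-1)$ and $R(i+1)$, in which the expression is increasing. Hence (\ref{Theta}) is non-positive for $k=n+1$. This completes the induction.

It follows that $V_n(N,N)/V_n(0,0)=\prod_{j=0}^{N-1} R_n(j,j)$ is non-increasing in $n$, and (\ref{conv}) yields (i).

\medskip

Ad (ii). We use the notation of Section \ref{sec_method}.

\emph{Step 1: the slope at $x=0$.} Since $\log F$ is concave and $F(m)<\sup F$, there is an $\eps_0>0$ with $F(m+y) \geq F(m)(1+\eps_0(y \wedge 1))$ for all $y \geq 0$. Also $\E_{m,m}[(M_s-m) \wedge 1]$ is of order $\sqrt{s}$ as $s \downarrow 0$. Stopping at a small deterministic time therefore shows that
\begin{equation}\label{positive}
u(t,0)>1 \quad \text{and} \quad b(t)>0 \qquad \text{for all $t>0$.}
\end{equation}
We claim that the function
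\begin{equation}\label{def_kappa}
\kappa(t) := \liminf_{\eps \downarrow 0} \frac{1}{\eps} \left( 1-\frac{u(t,-\eps)}{u(t,0)} \right), \qquad t>0,
\end{equation}
is finite and non-increasing. Take the time $\tau^*$ which is optimal for $(t,m-\eps,m)$ and use it also for $(t,m-\eps,m-\eps)$. The two payoffs agree once $X$ has reached $m$, so
\begin{multline*}
0 \leq v(t,m-\eps,m)-v(t,m-\eps,m-\eps) \\
\leq \bigl( F(m)-F(m-\eps) \bigr) \, \mathbb{P} \Bigl( \sup_{s \leq \tau^*} X_s<m \Bigr).
\end{multline*}
The first factor on the right is $O(\eps)$, as $\log F$ is finite and concave near $m$. On the event in the second factor, by (\ref{def_tau}), $X$ either reaches $m-b(t/2)$ before $m$ or stays below $m$ until time $t/2$. Since $X_0=m-\eps$ and $b(t/2)>0$, the probability of this tends to $0$ with $\eps$. Consequently
\[ \kappa(t) = \liminf_{\eps \downarrow 0} \frac{1}{\eps} \left( 1-\frac{v(t,m-\eps,m-\eps)}{v(t,m,m)} \right). \]
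By (i) the bracket is non-increasing in $t$, and at $t=0$ it equals $1-F(m-\eps)/F(m)=O(\eps)$. This proves the claim.

\emph{Step 2: tracing a sign back to the boundary.} Let $W(t,x)=U_c(x+a+ct)$ be a wave and put
\[ \Delta := u-W, \qquad \omega(t) := \frac{\partial_x W(t,0)}{W(t,0)} = \frac{U_c'(a+ct)}{U_c(a+ct)} \in [0,\gamma_1). \]
As $c \geq 0$ the function $\omega$ is non-decreasing, and hence
\begin{equation}\label{monotone}
\kappa-\omega \text{ is non-increasing on $(0,\infty)$.}
\end{equation}
Let $P=(t_0,x_0)$ be a point with $t_0>0$, $x_0 \leq 0$ and $\Delta(P) \neq 0$. We claim that there is a path in $[0,t_0] \times (-\infty,0]$, along which $\Delta$ does not vanish, from $P$ to a point $P^*=(t^*,x^*)$ of one of the following two types:
\begin{itemize}
\item[(A)] $t^*=0$ and $\Delta(P^*)<0$;
\item[(B)] $t^*>0$, $x^*=0$ and $\kappa(t^*)-\omega(t^*)$ is non-zero with the same sign as $\Delta(P^*)$.
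\end{itemize}

Choose $k>0$ with $\beta:=k \tanh k>\gamma_1$ and define
\[ \Phi(t,x) := \exp \left( \left( \tfrac12 \sigma^2k^2+|\mu|k \right) t \right) \cosh(k(x+1)). \]
Then $\partial_x \Phi(t,0)=\beta \Phi(t,0)$ and
\begin{equation}\label{strict}
-\partial_t \Phi+\tfrac12 \sigma^2 \partial_x^2 \Phi+\mu \partial_x \Phi-q\Phi \leq -q\Phi<0.
\end{equation}
Let $G$ be the connected component of $\{ \Delta \neq 0 \}$ in $[0,t_0] \times (-\infty,0]$ which contains $P$. It is relatively open and path connected, and $\Delta$ vanishes on its relative boundary. Since $\Delta$ is bounded on $G$ and $\Phi \to \infty$ as $x \to -\infty$, the function $|\Delta|/\Phi$ attains its maximum $K>0$ over $G$ at some point $P^*=(t^*,x^*) \in G$.

Suppose that $t^*>0$ and $x^*<0$. Start $X$ at $m+x^*$ and let $\rho$ be the exit time of $Z_s=(t^*-s,X_s-m)$ from a small rectangle $[t^*-\eps,t^*] \times [x^*-\eps,x^*+\eps]$ contained in $G$. Both $e^{-qs}u(Z_s)$ and $e^{-qs}W(Z_s)$ are supermartingales up to $\rho$. If $\Delta>0$ on $G$ then $u>1$ on $G$ and the first is a martingale. If $\Delta<0$ on $G$ then $W>1$ on $G$ and the second is a martingale. In both cases $e^{-qs}|\Delta(Z_s)|$ is a submartingale up to $\rho$. With (\ref{strict}) we obtain
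\[ K\Phi(P^*) = |\Delta(P^*)| \leq \E \left[ e^{-q\rho} |\Delta(Z_\rho)| \right] \leq K \, \E \left[ e^{-q\rho} \Phi(Z_\rho) \right] < K\Phi(P^*), \]
which is impossible.

If $t^*=0$ then $\Delta(P^*)=1-W(P^*) \leq 0$, so $P^*$ is of type (A). There remains the case $t^*>0$, $x^*=0$, in which for small $\eps>0$
\[ |\Delta(t^*,0)|-|\Delta(t^*,-\eps)| \geq |\Delta(t^*,0)| \left( 1-\frac{\Phi(t^*,-\eps)}{\Phi(t^*,0)} \right). \]
Divide by $\eps$ and let $\eps \downarrow 0$ along a sequence which realises the lower limit in (\ref{def_kappa}). Evaluating all functions at $P^*$, we get $\mathrm{sgn}(\Delta)(\kappa u-\omega W) \geq \beta |\Delta|$. Since $\kappa u-\omega W=(\kappa-\omega)u+\omega\Delta$, this says that
\[ \mathrm{sgn}(\Delta)(\kappa-\omega)u \geq (\beta-\omega)|\Delta|>0, \]
so $P^*$ is of type (B).

\emph{Step 3: concavity.} Suppose that there are $0<t_1<t_2<t_3$ such that $b(t_2)$ lies strictly below the chord of $b$ between $t_1$ and $t_3$. The chord has non-negative slope. Lowering it slightly we find $\ell(t)=a+ct$ with $c \geq 0$ and
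\[ 0<\ell(t_1)<b(t_1), \qquad b(t_2)<\ell(t_2), \qquad 0<\ell(t_3)<b(t_3). \]
Take the wave $W(t,x)=U_c(x+\ell(t))$ and the points
\[ P_1=(t_1,-\ell(t_1)), \qquad P_2=(t_2,-b(t_2)), \qquad P_3=(t_3,-\ell(t_3)). \]
We draw $t$ horizontally and $x$ vertically. At $P_1$ and $P_3$ we have $\Delta>0$, and vertically below these points $W=1$, so that $\Delta \geq 0$. At $P_2$ we have $\Delta<0$, and vertically below it $u=1$, so that $\Delta \leq 0$.

Let $P_i^*=(t_i^*,x_i^*)$ be the points provided by Step 2, and take $L$ so large that the three paths lie above the level $-L$. Let $\Gamma_i$ be the path from $P_i^*$ to $P_i$, continued vertically down to $(t_i,-L)$. The path $\Gamma_1$ lies in $\{ t \leq t_1, \Delta \geq 0 \}$, whereas $\Delta<0$ at every point of $\Gamma_2$ with $t \leq t_1$. So $\Gamma_1$ and $\Gamma_2$ are disjoint. In the same way $\Gamma_2$ and $\Gamma_3$ are disjoint.

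Each $\Gamma_i$ joins two boundary points of the rectangle $[0,t_3] \times [-L,0]$ within that rectangle, and two such paths must meet if their end points interlace. Hence, going up the left side of the rectangle and then along its top side, we meet $P_1^*$, $P_2^*$ and $P_3^*$ in this order. The point $P_1^*$ is of type (B), because $\Delta(P_1^*)>0$. So all three points are of type (B), and $t_2^*<t_3^*$. But then $\kappa-\omega$ is negative at $t_2^*$ and positive at $t_3^*$, contradicting (\ref{monotone}).

Thus $b$ is concave on $(0,\infty)$. Since $b(0+)=b(0)=0$, it is concave and continuous on $[0,\infty)$.

\emph{Step 4: strict concavity.} Suppose that $b(t)=a+ct$ on an open interval $J \subset (0,\infty)$. Then $c \geq 0$. Let $W$ be the corresponding wave. With $\alpha=(\mu-c)/\sigma^2$, the function
\[ H(t,\xi) := \exp \left( \alpha\xi+\left( q+\tfrac12 \sigma^2\alpha^2 \right) t \right) \Delta(t,\xi-a-ct) \]
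solves $\partial_t H=\frac12 \sigma^2 \partial_\xi^2 H$ for $t \in J$ and $0<\xi<b(t)$, and it vanishes continuously at $\xi=0$. By the reflection principle its odd extension solves the same equation for $|\xi|<b(t)$. In particular it is smooth, and analytic in $\xi$.

Since $u \geq 1$ and $U_c'(0)=0$ we have $\partial_\xi H(t,0) \geq 0$. Suppose that the inequality is strict at some $t_0 \in J$. Then $u(t,\xi-b(t)) \geq 1+\eps_1\xi$ for $t$ near $t_0$ and $0 \leq \xi \leq \eps_1$, where $\eps_1>0$. Start $X$ at $m-b(t_0)$. The supermartingale property and the monotonicity of $v$ give for small $s$
\[ 1 = u(t_0,-b(t_0)) \geq e^{-qs} \left( 1+\eps_1 \E \left[ (\sigma B_s+(\mu-c)s)^+ \wedge \eps_1 \right] \right). \]
This is false, as the expectation is of order $\sqrt{s}$. Hence $H=\partial_\xi H=0$ on $J \times \{0\}$. By the heat equation all $\xi$-derivatives of $H$ vanish there, and by analyticity $H=0$. We conclude that $u(t,\cdot)=W(t,\cdot)$ for $t \in J$, and therefore $\kappa=\omega$ on $J$.

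If $c>0$ then $\omega$ is strictly increasing on $J$, which contradicts Step 1. If $c=0$, take $t_0<t_0+\delta$ in $J$ and consider $w(t,x)=u(t+\delta,x)-u(t,x) \geq 0$. For any $t' \in (0,t_0)$ this function solves (\ref{pde}) on $(t',t_0] \times (-b(t'),0)$, and it vanishes for $t=t_0$. By the strong maximum principle it vanishes on the whole rectangle, so $u(t'+\delta,0)=u(t',0)$. Letting $t' \downarrow 0$ gives $u(\delta,0)=1$, which contradicts (\ref{positive}).

So $b$ is strictly concave. Being non-decreasing, it is then strictly increasing as well.

\medskip

Ad (iii). Fix $m$ with $F(m)>0$ and put $\varphi(y)=\log(F(m+y)/F(m))$ for $y \geq 0$. We have to show that $\varphi$ is concave. Take $\mu=1$ and write $u_\sigma$ and $b_\sigma$ to show the dependence on $\sigma$, where we now also allow $\sigma=0$. For $d \geq 0$,
\begin{equation}\label{det}
u_0(t,-d)>1 \quad \Longleftrightarrow \quad \varphi(y)>q(d+y) \text{ for some $y \in [0,t-d]$.}
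\end{equation}

As $\sigma \downarrow 0$, dominated convergence gives $u_\sigma \to u_0$ pointwise, and hence $\liminf b_\sigma(t) \geq b_0(t)$. For $d>b_0(t)$ we have $u_\sigma(t,-d) \to 1$, while the function $U_0$ from (\ref{def_U}) converges to $e^{q\xi}$ for $\xi>0$. So (\ref{upper}) with $c=0$ gives $\limsup b_\sigma(t) \leq d$. Therefore $b_\sigma \to b_0$, and $b_0$ is concave on $[0,\infty)$ for every $q>0$.

Take $y_1,y_2 \geq 0$ and put $\bar y=(y_1+y_2)/2$ and $\bar\varphi=(\varphi(y_1)+\varphi(y_2))/2$. We show that $\varphi(\bar y) \geq \bar\varphi$, for which we may assume $\bar\varphi>0$. By (\ref{det}) we have $b_0(\varphi(y_i)/q) \geq \varphi(y_i)/q-y_i$ for $i=1,2$. Concavity of $b_0$ then gives $b_0(\bar\varphi/q) \geq \bar\varphi/q-\bar y$. Let $\eps>0$ and let $q$ be so small that $d=\bar\varphi/q-\bar y-\eps$ is positive. Then $u_0(\bar\varphi/q,-d)>1$, and (\ref{det}) and the monotonicity of $\varphi$ yield
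\[ \varphi(\bar y+\eps) > qd = \bar\varphi-q(\bar y+\eps). \]
Letting $q \downarrow 0$ and $\eps \downarrow 0$ we obtain $\varphi(\bar y) \geq \bar\varphi$. As $\varphi$ is continuous, it is concave.
\end{proof}

\begin{remark} Step 3 in the proof of (ii) relies on the continuity of the paths of $X$, and the construction of the waves relies on the payoff being a function of the maximum alone. We make no claim about processes with jumps, or about payoffs which also depend on the current position.
\end{remark}

\section{Examples: lookback options and optimal dividends}\label{sec_ex}

Consider a Black \& Scholes market with interest rate $r>0$ and dividend yield $\delta \geq 0$. Under the pricing measure the stock price is $S=e^X$ with $\mu=r-\delta-\sigma^2/2$, and its running maximum is $\overline{S}=e^M$. Payoffs are discounted at rate $q=r+\lambda$, where $\lambda \geq 0$ is an optional contractual rate. If the current maximum is $\bar s$ and a time $t$ is left, then by (\ref{def_tau}) the holder should exercise when the stock price is at or below the critical price
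\[ s^*(t,\bar s) := \bar s \, \exp \left( -b(t,\log \bar s) \right). \]

\begin{proposition}\label{prop_options} Let $0 \leq K<L \leq \infty$ and consider the American option with payoff $(\overline{S} \wedge L-K)^+$. For every $\bar s \in (K,L)$ the critical price $s^*(\cdot,\bar s)$ is strictly decreasing and strictly log-convex on $[0,\infty)$. In particular it is strictly convex.
\end{proposition}

\begin{proof} The second derivative of $\log(e^m-K)$ is $-Ke^m/(e^m-K)^2 \leq 0$, and taking the minimum with a constant preserves concavity. So $F(m)=(e^m \wedge L-K)^+$ is log-concave and Theorem \ref{thm_main} (ii) applies.
\end{proof}

The case $K=0$, $L=\infty$ is the Russian option, and $K>0$, $L=\infty$ is the lookback call with fixed strike. In contrast with the American put, there is no restriction on the dividend yield.

\begin{remark}
\begin{itemize}
\item[(i)] If $\delta=\lambda=0$ then $e^{-qs}S_s$ is a martingale. The American floating strike lookback put, with payoff $\overline{S}-S$, then has the same exercise region as the Russian option. So its critical price is strictly log-convex too.
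\item[(ii)] For the fixed strike put on the running minimum, apply Theorem \ref{thm_main} to $-X$ with the log-concave function $F(m)=(K-e^{-m})^+$. When the current minimum is below $K$, this option is exercised at or above a critical price which is strictly increasing and strictly log-concave in $t$.
\end{itemize}
\end{remark}

We turn to the dividend problem. The reserve of a firm at time $s$ is $x+\mu_0s+\sigma B_s-D_s$, where $\mu_0>0$ and the cumulative dividend $D$ is adapted, non-decreasing and right continuous. The firm may never pay more than its current reserve. It maximises the expectation of $\int e^{-rs} \, \mathrm{d}D_s$, taken up to and including the earlier of the ruin time and a horizon $T$, where $r>0$. De Angelis and Ekstr\"om \cite[Theorem 3.1]{DE17} prove that it is optimal to pay the least amount which keeps the reserve at time $s$ at or below $b(T-s)$. Here $b$ is the critical drawdown (\ref{def_b}) for
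\[ \mu=-\mu_0, \qquad q=r, \qquad F(m)=\exp(2\mu_0m/\sigma^2), \]
which does not depend on $m$. This $F$ is log-concave, so Theorem \ref{thm_main} (ii) gives the following.

\begin{proposition}\label{prop_div} For all $\mu_0,\sigma,r,T>0$, the optimal dividend barrier is a strictly concave function of time on $[0,T]$.
\end{proposition}

\section{The Russian boundary on other scales}\label{sec_scale}

The Russian option is often described through the ratio $\overline{S}/S$, for which the exercise boundary is $e^{b(t)}$. By Theorem \ref{thm_main} this boundary is log-concave. One may ask whether it is even concave, or whether at least some positive power of it is. In general neither is true.

\begin{proposition}\label{prop_scale} Let $F(m)=e^m$, fix $\sigma$, and let $q \downarrow 0$ while $\mu$ stays bounded. Then for every $t>0$
\begin{equation}\label{asymp}
b(t) \sim \sigma \sqrt{2t \log(1/q)}.
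\end{equation}
Consequently, for every $\alpha>0$ the function $e^{\alpha b}$ fails to be concave on $[0,2]$ when $q$ is small enough.
\end{proposition}

\begin{proof} Write $\Lambda=\log(1/q)$. Waiting until expiry shows that
\[ u(t,-d) \geq e^{-qt} \left( 1+\mathbb{P}(\mu t+\sigma B_t>d+1) \right). \]
For $d=\theta\sigma\sqrt{2t\Lambda}$ with $\theta \in (0,1)$ the probability equals $q^{\theta^2+o(1)}$, which eventually exceeds $e^{qt}-1$. Then $b(t)>d$, and this gives the lower bound in (\ref{asymp}).

For the upper bound we use (\ref{upper}) with $d=0$ and $c=\sigma\sqrt{\Lambda/(2t)}$. We have $\gamma_1 \sim 2c/\sigma^2$ and $\gamma_1\gamma_2=2q/\sigma^2$, and $u(t,0)$ stays bounded. Keeping only the first exponential in (\ref{def_U}) we find
\[ U_c^{-1}(u(t,0)) \leq \frac{1}{\gamma_1} \log \left( u(t,0) \frac{\gamma_1+\gamma_2}{\gamma_2} \right) = \frac{\Lambda+O(\log \Lambda)}{\gamma_1} \sim \sigma\sqrt{t\Lambda/2}. \]
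Adding $ct=\sigma\sqrt{t\Lambda/2}$ proves (\ref{asymp}).

If the positive function $e^{\alpha b}$ is concave on $[0,2]$ then $e^{\alpha b(2)} \leq 2e^{\alpha b(1)}$. By (\ref{asymp}), however, $b(2)-b(1) \to \infty$.
\end{proof}

\appendix
\section{Convergence of the values on the grid}\label{sec_app}

Here we prove (\ref{conv}). The two limits are treated in the same way, so we only consider the first. Let $X_0=M_0=m$, and note that $Y_s:=e^{-qs}F(M_s)$ is a bounded continuous process.

By scaling, $\eta/h^2$ has the law of the exit time of $\sigma B_s+\mu hs$ from $(-1,1)$. Hence $\E[\eta] \sim h^2/\sigma^2$ and $\E[\eta^2]=O(h^4)$ as $h \downarrow 0$. The increments $T_k-T_{k-1}$ are i.i.d. with mean $\E[\eta]/2$ and second moment $\E[\eta^2]/2$. For $n=\lceil 2\sigma^2t/h^2 \rceil$ it follows that
\begin{equation}\label{mesh}
T_n \longrightarrow t \quad \text{and} \quad \max_{k \leq n} \, (T_k-T_{k-1}) \longrightarrow 0 \quad \text{in $L^2$.}
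\end{equation}
Furthermore $M_k^h \leq M_{T_k} \leq M_k^h+h$, and $F$ is uniformly continuous because it is bounded, monotone and continuous. Therefore
\[ V_n(0,0) = \sup_{\nu \leq n} \E[Y_{T_\nu}]+o(1). \]

Take any stopping time $\nu \leq n$. Conditionally on all the coins, $T_\nu \wedge t$ belongs to $\mathcal{T}_t$. So
\[ \E[Y_{T_\nu}] \leq v(t,m,m)+\E \Bigl[ \sup_{t \leq s \leq t \vee T_n} |Y_s-Y_t| \Bigr]. \]
The last term does not depend on $\nu$ and tends to $0$ by (\ref{mesh}). Hence $\limsup V_n(0,0) \leq v(t,m,m)$.

Conversely, for $\tau \in \mathcal{T}_t$ the index $\nu=n \wedge \min \{ k \, | \, T_k \geq \tau \}$ is admissible in (\ref{def_V}), and
\[ |T_\nu-\tau| \leq |T_n-t|+\max_{k \leq n} \, (T_k-T_{k-1}). \]
By (\ref{mesh}) and bounded convergence $\E[Y_{T_\nu}] \to \E[Y_\tau]$. Taking the supremum over $\tau$ gives $\liminf V_n(0,0) \geq v(t,m,m)$.

\end{document}
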